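\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\title{Matrix-valued inverse Gaussian potentials on graphs\\ and an integral form of Lagrange duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the Sabot--Tarr\`es--Zeng integral to potentials with values in Hermitian matrices, and more generally in any Euclidean Jordan algebra. The integral keeps a closed form, and we determine exactly the couplings and boundary terms for which this form is valid. The resulting exponential family is independent at distance two and stable under restriction and conditioning. The formula is deduced from an identity between an integral over an intersection of quadrics and an integral over the associated Lagrange multipliers. That identity also contains the extension of Letac and Weso\l owski and the non-reversible extension of Sabot and Tarr\`es.
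\end{abstract}

\section{Introduction}

This paper constructs a noncommutative version of the exponential family that Sabot, Tarr\`es and Zeng \cite{STZ} attached to the Vertex Reinforced Jump Process (VRJP). Each vertex of a graph now carries a random matrix, and the normalizing constant remains explicit on every finite graph.

The scalar family rests on the following formula. Let $W$ be a symmetric $n\times n$ matrix with non-negative entries, and let $H_\beta=2\beta-W$ with $\beta$ diagonal. For $\theta\in(0,\infty)^n$ and $\eta\in[0,\infty)^n$,
\begin{equation}\label{scalar}
\Big(\frac2\pi\Big)^{n/2}\int \ind_{\{H_\beta>0\}}\,
e^{-\ip\theta\beta-\frac12\ip{\eta}{H_\beta^{-1}\eta}}\frac{d\beta}{\sqrt{\det H_\beta}}
=\frac{e^{-\frac12\ip{\sqrt\theta}{W\sqrt\theta}-\ip{\eta}{\sqrt\theta}}}{\prod_i\sqrt{\theta_i}} .
\end{equation}
The case $\eta=0$ is the main theorem of \cite{STZ}. It gives a random Schr\"odinger representation of the mixing measure of the VRJP \cite{ST}, which is a marginal of the $\mathbb H^{2|2}$ sigma model \cite{DSZ}. This representation underlies much later work, such as \cite{SZ,Pou,Sab}.

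We know of two extensions to general graphs. The boundary term $\eta$ is due to Letac and Weso\l owski \cite[Theorem 2.2]{LW}; see also \cite{SZ}. Sabot and Tarr\`es \cite[Theorem 1.2]{STstar} treated directed graphs with an involution, where the right-hand side becomes a second integral. In both cases the potential is diagonal, and the proof removes one vertex, or one pair of vertices, at a time.

To describe our result in a typical case, give each edge a weight $w_{ij}=w_{ji}>0$ and a unitary $d\times d$ matrix $U_{ij}=U_{ji}^*$. For Hermitian matrices $\beta_i$, consider the operator
\begin{equation}\label{herm}
(H_\beta x)_i=\beta_ix_i+x_i\beta_i-\sum_{j\sim i}w_{ij}\,U_{ij}x_jU_{ij}^*
\end{equation}
acting on families $(x_i)$ of Hermitian matrices. Theorem \ref{main} shows that \eqref{scalar} still holds, with matrix square roots, once the denominator is replaced by the determinant of $x\mapsto\frac12(\sqrt\theta\,x+x\sqrt\theta)$. The theorem covers all symmetric cones, and its hypotheses on $W$ and $\eta$ are necessary as well as sufficient. The only noncommutative case that we know in the literature is a single Hermitian matrix with $W=0$ and $\eta=0$. This is the Laplace transform of the Bures measure, computed by Sommers and \.Zyczkowski \cite[Appendix A]{SoZ} with the Itzykson--Zuber integral.

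A general coupling destroys the unitary invariance used in \cite{SoZ}. The elimination in \cite{STZ,LW} uses that each coordinate of $\beta$ enters $H_\beta$ with rank one, which fails for $d\ge2$. We argue differently, by viewing $\beta$ as the Lagrange multiplier of the constraint $x^2=\theta$. Theorem \ref{dual} is an identity for general systems of quadratic constraints. It yields Theorem \ref{main}, and also the identity of \cite{STstar}.

Much of the scalar theory then carries over. We obtain the law of the field $H_\beta^{-1}\eta$, exponential decay of the Green function at weak coupling, and a cone-valued martingale on infinite graphs. We do not construct a reinforced process associated with the matrix family.

Section \ref{s:family} presents the integral and the exponential family. Section \ref{s:dual} states the duality formula and relates it to \cite{STstar}. Section \ref{s:green} contains the results on the Green function. Theorems \ref{dual}, \ref{main} and \ref{green} are proved, in this order, in Sections \ref{s:pfdual}, \ref{s:pfmain} and \ref{s:pfgreen}.

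\section{An exponential family on symmetric cones}\label{s:family}

Let $J$ be a Euclidean Jordan algebra of dimension $n$, with product $x\circ y$, unit $e$ and scalar product $\ip xy=\tr(x\circ y)$. Lebesgue measure on $J$ is normalized by this scalar product. The operators $L(x):y\mapsto x\circ y$ are self-adjoint. The main examples are $\R^n$ with the coordinatewise product, and direct sums of spaces of real symmetric or complex Hermitian matrices with $x\circ y=\frac12(xy+yx)$. The symbol $\det$ always denotes the determinant of a real linear operator, and $H>0$ means that $H$ is positive definite.

We use the following standard facts \cite[Chapters III and IV]{FK}. Every $x$ has a spectral decomposition $x=\sum_k\lambda_kc_k$, where the $c_k$ are orthogonal idempotents of trace one with sum $e$. The set
\[
\Omega=\{x:\ \text{all }\lambda_k>0\}=\{x:\ L(x)>0\}
\]
is an open convex cone, and its closure $\Ob$ is self-dual. For $u\in\Omega$ there is $\delta>0$ such that $\ip uv\ge\delta|v|$ for all $v\in\Ob$. Every $\theta\in\Omega$ has a unique square root $\sqrt\theta$ in $\Omega$. Every $x$ can be written $x_+-x_-$ with $x_\pm\in\Ob$ orthogonal. Finally, orthogonal elements $u,v$ of $\Ob$ satisfy $u\circ v=0$.

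Following \cite{SV}, we call an operator $W$ on $J$ \emph{cross-positive} if
\[
\ip u{Wv}\ge0\qquad\text{for all }u,v\in\Ob\text{ with }\ip uv=0 .
\]
On $\R^n$ this says that the off-diagonal entries are non-negative. For self-adjoint $W$ we set
\[
H_\beta=2L(\beta)-W,\qquad \D=\{\beta\in J:\ H_\beta>0\},\qquad G_\beta=H_\beta^{-1}\quad(\beta\in\D).
\]

\begin{thm}\label{main}
Let $W$ be a self-adjoint operator on $J$, and let $\eta\in J$. The identity
\begin{equation}\label{formula}
\Big(\frac2\pi\Big)^{n/2}\int_\D
e^{-\ip\theta\beta-\frac12\ip{\eta}{G_\beta\eta}}\frac{d\beta}{\sqrt{\det H_\beta}}
=\frac{e^{-\frac12\ip{\sqrt\theta}{W\sqrt\theta}-\ip{\eta}{\sqrt\theta}}}{\det L(\sqrt\theta)}
\end{equation}
holds for all $\theta\in\Omega$ if and only if $W$ is cross-positive and $\eta\in\Ob$.
\end{thm}

A graph appears when $J=\bigoplus_{i\in V}J_i$ is a direct sum of algebras, with cones $\Omega_i$ and units $e_i$. Write $W_{ij}:J_j\to J_i$ for the blocks of $W$. Two elements of $\Ob$ are orthogonal exactly when they are orthogonal at each vertex. Hence $W$ is cross-positive if and only if each $W_{ii}$ is, and $W_{ij}\Ob_j\subset\Ob_i$ for $i\ne j$. We write $i\sim j$ when $i\neq j$ and $W_{ij}\ne0$, and we denote the graph distance by $\mathrm{dist}$.

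The operator \eqref{herm} is of this type, with $n=d^2|V|$. If $\theta_{i,1},\dots,\theta_{i,d}$ are the eigenvalues of $\theta_i$, the right-hand side of \eqref{formula} for $\eta=0$ is then
\[
\exp\Big(-\sum_{\{i,j\}:\,i\sim j}w_{ij}\tr\big(\sqrt{\theta_i}\,U_{ij}\sqrt{\theta_j}\,U_{ij}^*\big)\Big)
\prod_{i\in V}\prod_{k,l=1}^d\frac{2}{\sqrt{\theta_{i,k}}+\sqrt{\theta_{i,l}}}.
\]
Taking $d=1$ gives the theorem of \cite{STZ}, and taking $|V|=1$ gives the formula of \cite{SoZ}.

In the rest of this section $W$ is self-adjoint and cross-positive. It is convenient to use $a=\sqrt\theta$ as the parameter. Note that $\frac12\ip a{H_\beta a}=\ip{a^2}\beta-\frac12\ip a{Wa}$.

\begin{defi}\label{def}
For $a\in\Omega$ and $\eta\in\Ob$, let $\nu^{W,a,\eta}$ be the probability measure
\[
\nu^{W,a,\eta}(d\beta)=\ind_{\{H_\beta>0\}}\Big(\frac2\pi\Big)^{n/2}
\frac{\det L(a)}{\sqrt{\det H_\beta}}\;e^{-X(\beta)/2}\,d\beta,
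\]
where
\[
X(\beta)=\ip{H_\beta a-\eta}{G_\beta(H_\beta a-\eta)}=\ip a{H_\beta a}+\ip\eta{G_\beta\eta}-2\ip a\eta .
\]
\end{defi}

\begin{prop}\label{laplace}
Let $\beta$ have law $\nu^{W,a,\eta}$. If $a^2+\lambda\in\Omega$ and $b=\sqrt{a^2+\lambda}$, then
\[
\E\, e^{-\ip\lambda\beta}=\frac{\det L(a)}{\det L(b)}
\exp\Big(\tfrac12\ip a{Wa}-\tfrac12\ip b{Wb}-\ip\eta{b-a}\Big).
\]
If $V_1,V_2\subset V$ satisfy $\mathrm{dist}(V_1,V_2)\ge2$, then $\beta_{V_1}$ and $\beta_{V_2}$ are independent.
\end{prop}

\begin{proof}
Divide \eqref{formula} at $\theta=b^2$ by \eqref{formula} at $\theta=a^2$. If $\lambda$ is small and supported on $V_1\cup V_2$, then $b=a+\delta_1+\delta_2$, where $\delta_k$ is supported on $V_k$ and depends only on $\lambda_{V_k}$. Since $\ip{\delta_1}{W\delta_2}=0$, the Laplace transform factorizes.
\end{proof}

The next lemma replaces the theory of M-matrices. Statements of this kind are well known \cite{SV,GT}, and Appendix \ref{app} gives the short proof.

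\begin{lem}\label{M}
Let $\beta\in J$.
\begin{enumerate}[(i)]
\item The lowest eigenvalue of $H_\beta$ has an eigenvector in $\Ob$.
\item If $\beta\in\D$, then $G_\beta\Ob\subset\Ob$ and $G_\beta\Omega\subset\Omega$.
\item If $H_\beta x\in\Omega$ for some $x\in\Omega$, then $\beta\in\D$.
\end{enumerate}
\end{lem}

Once Theorem \ref{main} is available, the Schur complement argument of \cite{LW,SZ} shows that the family is stable under restriction and conditioning.

\begin{prop}\label{cond}
Let $J=J_1\oplus J_2$ be a direct sum of algebras, and let $\beta=(\beta_1,\beta_2)$ have law $\nu^{W,a,\eta}$. Put $H_{11}=2L(\beta_1)-W_{11}$ and
\[
\hat\eta=\eta_1+W_{12}a_2,\qquad
\check W=W_{22}+W_{21}H_{11}^{-1}W_{12},\qquad
\check\eta=\eta_2+W_{21}H_{11}^{-1}\eta_1 .
\]
Then $\beta_1$ has law $\nu^{W_{11},a_1,\hat\eta}$. Given $\beta_1$, the law of $\beta_2$ is $\nu^{\check W,a_2,\check\eta}$. With $\check H=2L(\beta_2)-\check W$, we have $(G_\beta)_{22}=\check H^{-1}$ and $(G_\beta\eta)_2=\check H^{-1}\check\eta$.
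\end{prop}

\begin{proof}
The operator $\check H$ is the Schur complement of $H_{11}$ in $H_\beta$, which gives the last sentence. Moreover $H_\beta>0$ if and only if $H_{11}>0$ and $\check H>0$, and $\det H_\beta=\det H_{11}\det\check H$. For $r=H_\beta a-\eta$ we have
\[
\ip r{G_\beta r}=\ip{r_1}{H_{11}^{-1}r_1}+\ip{\check r}{\check H^{-1}\check r},
\]
where $r_1=H_{11}a_1-\hat\eta$ and $\check r=r_2+W_{21}H_{11}^{-1}r_1=\check Ha_2-\check\eta$. So the density of $\beta$ is the product of the two announced densities. We have $\hat\eta\in\Ob_1$, and Lemma \ref{M}(ii) shows that $\check W$ is cross-positive and $\check\eta\in\Ob_2$. By Theorem \ref{main}, both factors are probability densities.
\end{proof}

\section{Link with Lagrange duality}\label{s:dual}

\subsection{The duality formula}

No Jordan algebra is involved in this section. Let $1\le m\le n$, let $p_0,p_1,\dots,p_m$ be real polynomials of degree at most two on $\R^n$, and write $p=(p_1,\dots,p_m)$. Define
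\[
S(\beta,x)=p_0(x)+\ip\beta{p(x)},\qquad H_\beta=-\nabla_x^2S(\beta,x),\qquad \beta\in\R^m .
\]
The matrix $H_\beta$ is affine in $\beta$ and does not depend on $x$. When it is invertible, $S(\beta,\cdot)$ has a unique critical point $\psi(\beta)$, and the \emph{dual function} is
\[
f(\beta)=S(\beta,\psi(\beta)).
\]
Differentiating this relation and the equation $\nabla_xS(\beta,\psi(\beta))=0$ gives
\begin{equation}\label{deriv}
\nabla f=p(\psi),\qquad \nabla^2f=p'(\psi)\,H_\beta^{-1}\,p'(\psi)^T .
\end{equation}

Let $\D$ be an open subset of $\{\beta:\det H_\beta\ne0\}$. Let $M$ be a relatively open subset of $\{x:p(x)=0\}$ on which $p'$ has rank $m$. We equip $M$ with the measure $\sigma=\delta(p(x))\,dx$. This means that if $(u,z)$ are local coordinates on $\R^n$ with $u=p(x)$ and $dx=j(u,z)\,du\,dz$, then $\sigma=j(0,z)\,dz$.

Let $N$ be a real-analytic submanifold of a Euclidean space. We call a real-analytic function $\varphi:N\to\R$ a \emph{well} with \emph{bottom} $o$ if the sets $\{\varphi\le c\}$ are compact, $o$ is the only critical point of $\varphi$, and the Hessian at $o$ is positive definite. A function on a single point counts as a well.

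\begin{thm}\label{dual}
Assume that $f$ is a well on $\D$ with bottom $\beta^*$, that $p_0$ is a well on $M$, and that $\psi(\beta^*)\in M$. Then for all $t>0$,
\begin{equation}\label{duality}
\Big(\frac t{2\pi}\Big)^{m/2}\int_\D e^{-tf(\beta)}\frac{d\beta}{\sqrt{|\det H_\beta|}}
=\Big(\frac t{2\pi}\Big)^{(n-m)/2}\int_Me^{-tp_0(x)}\,\sigma(dx).
\end{equation}
\end{thm}

When $m=n$ and $H_\beta$ is positive definite, only one hypothesis needs to be checked. The conclusion is then that the leading term of Laplace's method is exact.

\begin{coro}\label{exact}
Let $m=n$ and $\D=\{\beta:H_\beta>0\}$. Assume that $\D$ is non-empty and that the sets $\{\beta\in\D:f(\beta)\le c\}$ are compact. Then $f$ has a unique minimizer $\beta^*$ in $\D$, the point $a=\psi(\beta^*)$ satisfies $p(a)=0$, and for all $t>0$,
\[
\int_\D e^{-tf(\beta)}\frac{d\beta}{\sqrt{\det H_\beta}}=\Big(\frac{2\pi}t\Big)^{n/2}\frac{e^{-tp_0(a)}}{|\det p'(a)|}.
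\]
\end{coro}

\begin{proof}
Let $\beta\in\D$ and $x=\psi(\beta)$, and suppose that $p'(x)^Tb=0$ for some $b\ne0$. Then $x$ is a critical point of $S(\beta+sb,\cdot)$ for every $s$. Hence $f(\beta+sb)$ is affine on the open interval $\{s:\beta+sb\in\D\}$. An affine function on an open interval cannot have all its sublevel sets compact, so this is impossible.

Thus $p'(\psi)$ is invertible on the convex set $\D$, and $\nabla^2f>0$ by \eqref{deriv}. So $f$ is a well, and $a$ is an isolated zero of $p$. Apply Theorem \ref{dual} to $M=\{a\}$, for which $\sigma(M)=1/|\det p'(a)|$.
\end{proof}

\subsection{The identity of the $\star$-VRJP}

We now check that Theorem \ref{dual} contains the identity of Sabot and Tarr\`es. Let $\star$ be an involution of a finite set $V$, and write $V=V_0\sqcup V_1\sqcup V_1^\star$, where $V_0$ is the set of fixed points. Let $W_{ij}=W_{j^\star i^\star}\ge0$, so that $W$ is symmetric for the form $[x,y]=\sum_ix_{i^\star}y_i$. Potentials satisfy $\beta_i=\beta_{i^\star}$ and have $m=|V_0|+|V_1|$ coordinates. For $a,\eta\in(0,\infty)^V$, take
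\[
p_0(x)=\tfrac12[x,Wx]+[\eta,x],\qquad
\ip\beta{p(x)}=\sum_{i\in V}\beta_i(a_ia_{i^\star}-x_ix_{i^\star}).
\]
Let $\D$ be the set of $\beta\in(0,\infty)^m$ for which $(2\beta)^{-1}W$ has spectral radius less than one, that is, for which $2\beta-W$ is a non-singular M-matrix. On $\D$ we have $|\det H_\beta|=\det(2\beta-W)$, the vector $\psi(\beta)=(2\beta-W)^{-1}\eta$ has positive entries, and
\[
f(\beta)=\sum_{i\in V}\Big(\beta_ia_ia_{i^\star}+\frac{\eta_i\eta_{i^\star}}{4\beta_i}\Big)
+\frac12\sum_{k\ge1}\big[\eta,((2\beta)^{-1}W)^k(2\beta)^{-1}\eta\big].
\]
The first sum has positive definite Hessian and compact sublevel sets in $(0,\infty)^m$. The second is a series of monomials in the $1/\beta_i$ with non-negative coefficients. It is therefore convex and lower semicontinuous on $(0,\infty)^m$, and it is finite exactly on $\D$. Hence $f$ is a well on $\D$.

By \eqref{deriv}, $\psi(\beta^*)$ lies in $M=\{x\in(0,\infty)^V:p(x)=0\}$. This set is parametrized by $x_i(s)=a_ie^{s_i}$ with $s_{i^\star}=-s_i$, and $\sigma=2^{-m}\prod_{V_0}a_i^{-1}\prod_{V_1}ds_i$. The function $p_0(x(s))$ is a non-negative combination of exponentials of linear forms, in which each $e^{\pm s_i}$ has a positive coefficient. So it is a well too, and \eqref{duality} gives
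\[
\Big(\frac2\pi\Big)^{m/2}\prod_{i\in V_0}a_i\int_\D\frac{e^{-f(\beta)}\,d\beta}{\sqrt{\det(2\beta-W)}}
=(2\pi)^{-|V_1|/2}\int_{\R^{V_1}}e^{-p_0(x(s))}\,ds .
\]
Monotone convergence extends this to $\eta\in[0,\infty)^V$. Up to a factor $2$ in the normalization of $\beta$, it is the identity of \cite[Theorem 1.2]{STstar}, which is proved there by an induction whose first step uses the resolvent of a quartic equation.

\section{The Green function}\label{s:green}

We return to the setting of Definition \ref{def}, with $J=\bigoplus_{i\in V}J_i$. The following result is the counterpart of \cite[Theorem 3]{STZ}.

\begin{thm}\label{green}
Let $\beta$ have law $\nu^{W,a,\eta}$, and let $\psi=G_\beta\eta$.
\begin{enumerate}[(i)]
\item The variable $X(\beta)$ has the chi-square law with $n$ degrees of freedom. For all $\lambda\in\Ob$,
\begin{equation}\label{ward}
\E\exp\big(-\ip\lambda\psi-\tfrac12\ip\lambda{G_\beta\lambda}\big)=e^{-\ip\lambda a}.
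\end{equation}
\item Suppose that $\eta\in\Omega$. Then $\beta\mapsto\psi$ is a diffeomorphism from $\D$ onto $\Omega$, with inverse $\beta(x)=\frac12L(x)^{-1}(Wx+\eta)$. The field $\psi$ has mean $a$, and its density on $\Omega$ is
\begin{equation}\label{Q}
\frac{1}{(2\pi)^{n/2}}\,\frac{\det L(a)}{\det L(x)}\,
e^{-\frac12\ip{x-a}{H_{\beta(x)}(x-a)}}\sqrt{\det H_{\beta(x)}} .
\end{equation}
\item Suppose that $\eta=0$, and that $\lambda\in\Ob\setminus\{0\}$ is supported on $U\subset V$. Then
\[
\gamma=\frac{\ip\lambda a^2}{2\ip\lambda{G_\beta\lambda}}
\]
has the Gamma law with shape $1/2$ and scale $1$, and it is independent of $\beta_{V\setminus U}$.
\end{enumerate}
\end{thm}

In the scalar case, take $a=1$ and let $\eta_i$ be the conductance between $i$ and an additional vertex $i_0$. In the variables $u_i=\log x_i$, the law \eqref{Q} is then the mixing measure of the VRJP started at $i_0$. Thus \eqref{Q} is a matrix version of that measure, and its normalizing constant still does not depend on $W$.

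We give two applications. The first uses the fractional moment method of \cite{AM}, which was applied to the scalar family in \cite{CZ}. Norms of blocks are Euclidean operator norms.

\begin{coro}\label{decay}
Let $\beta$ have law $\nu^{W,a,\eta}$, let $0<s<1/2$, and put
\[
\kappa=\frac{\Gamma(\frac12-s)}{2^s\sqrt\pi}\,\max_i(\tr a_i)^{2s},\qquad
\rho=\kappa\,\max_i\sum_{j\ne i}\|W_{ij}\|^s .
\]
If $\rho<1$, then $\E\|(G_\beta)_{ij}\|^s\le\kappa\,\rho^{\mathrm{dist}(i,j)}$ for all $i,j\in V$.
\end{coro}

For the operator \eqref{herm} we have $\|W_{ij}\|=w_{ij}$, so the bound is uniform in the unitaries $U_{ij}$.

The second application extends the martingale of Sabot and Zeng \cite{SZ}. Let $V$ be an infinite, connected, locally finite graph. Each vertex carries an algebra $J_i$, a point $a_i\in\Omega_i$ and a self-adjoint cross-positive operator $W_{ii}$. For $i\sim j$ assume $W_{ij}=W_{ji}^T$ and $W_{ij}\Omega_j\subset\Omega_i$, and let the other off-diagonal blocks vanish. For finite $U\subset V$ and $i\in U$, put $\eta^U_i=\sum_{j\notin U}W_{ij}a_j$. Write $G^U$ for the inverse of the block $(H_\beta)_{UU}$.

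\begin{coro}\label{mart}
There is a random field $(\beta_i)_{i\in V}$, unique in law, such that $\beta_U$ has law $\nu^{W_{UU},a_U,\eta^U}$ for every finite $U$. Let $\psi^U$ equal $G^U\eta^U$ on $U$ and $a$ outside $U$. Then
\[
\E[\psi^{U'}\mid\beta_U]=\psi^U\qquad\text{for all finite }U\subset U'.
\]
Along any increasing sequence of finite sets, $\psi^U_i$ converges almost surely in $\Ob_i$ for each $i$.
\end{coro}

\section{Proof of Theorem \ref{dual}}\label{s:pfdual}

We first show that the two sides of \eqref{duality} have the same formal expansion, by a local computation at one critical point of $S$. We then show that the integral attached to a well is determined by this expansion. Both ideas come from singularity theory. Encoding constraints in the function $S$ is known there as the Cayley trick. The second step is a real version of the analytic continuation of integrals over vanishing cycles; see \cite{Pham,AGV}.

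\subsection{A formal invariant}

Let $\varphi$ be a smooth function with a non-degenerate critical point $o$ on a manifold of dimension $k$, and let $\mu$ be a measure with smooth density near $o$. By the Morse lemma there are coordinates centred at $o$ in which
\[
\varphi=\varphi(o)+\tfrac12\sum_l\epsilon_ly_l^2,\qquad \epsilon_l=\pm1,\qquad \mu=g(y)\,dy .
\]
With $\Delta_\epsilon=\sum_l\epsilon_l\partial_{y_l}^2$, define the formal power series
\[
\A(\varphi,\mu)(h)=\sum_{j\ge0}\frac{(\Delta_\epsilon^jg)(0)}{2^jj!}\,h^j .
\]
For $k=0$ this is the constant $\mu(\{o\})$. Let $\chi$ be a smooth cutoff with small support, equal to $1$ near $o$. The stationary phase formula \cite[Lemma 7.7.3]{Hor} gives the asymptotic expansion
\[
\int e^{i(\varphi-\varphi(o))/s}\chi\,d\mu\ \sim\ (2\pi s)^{k/2}\,e^{\frac{i\pi}4\sum_l\epsilon_l}\,\A(\varphi,\mu)(is),\qquad s\downarrow0 .
\]
Since $\sum_l\epsilon_l$ is the signature of the Hessian, $\A(\varphi,\mu)$ does not depend on the choice of coordinates.

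\begin{lem}\label{elim}
Suppose that in some local coordinates $(z,y)$,
\[
\varphi=\varphi_1(z)+\tfrac12\sum_l\epsilon_ly_l^2,\qquad \mu=g(z,y)\,dz\,dy,\qquad \sum_l\epsilon_l\partial^2_{y_l}g=0,
\]
where $\varphi_1$ has a non-degenerate critical point $z_0$. Then $\A(\varphi,\mu)=\A(\varphi_1,g(z,0)\,dz)$, the series being taken at $(z_0,0)$ and at $z_0$.
\end{lem}

\begin{proof}
Replace $z$ by Morse coordinates for $\varphi_1$. This multiplies the density by a function of $z$ alone, so the hypothesis on $g$ is preserved. The operator defining $\A(\varphi,\mu)$ is now a sum $\Delta_z+\Delta_y$ of commuting operators, and $\Delta_yg=0$. Hence $(\Delta_z+\Delta_y)^jg=\Delta_z^jg$.
\end{proof}

\begin{lem}\label{local}
Under the assumptions of Theorem \ref{dual}, the bottom of $p_0|_M$ is $a=\psi(\beta^*)$, we have $f(\beta^*)=p_0(a)$, and
\[
\A\big(f,|\det H_\beta|^{-1/2}d\beta\big)=\A(p_0|_M,\sigma).
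\]
\end{lem}

\begin{proof}
The function $S(\beta^*,\cdot)$ agrees with $p_0$ on $M$ and is critical at $a\in M$. This proves the first two claims. We now compute $\A(S,d\beta\,dx)$ at $(\beta^*,a)$ in two ways.

First, since $S$ is quadratic in $x$,
\[
S(\beta,x)=f(\beta)-\tfrac12\ip{x-\psi(\beta)}{H_\beta(x-\psi(\beta))}.
\]
For $\beta$ near $\beta^*$, apply the Gram--Schmidt procedure for the form $H_\beta$ to a basis that is orthogonal for $H_{\beta^*}$. This gives a smooth invertible matrix $R(\beta)$ with $-H_\beta=R^T\mathrm{diag}(\epsilon)R$. In the coordinates $(\beta,y)$, where $y=R(\beta)(x-\psi(\beta))$,
\[
S=f(\beta)+\tfrac12\sum_l\epsilon_ly_l^2,\qquad d\beta\,dx=|\det H_\beta|^{-1/2}\,d\beta\,dy .
\]
So $(\beta^*,a)$ is a non-degenerate critical point of $S$. The density does not depend on $y$, and Lemma \ref{elim} gives $\A(S,d\beta\,dx)=\A(f,|\det H_\beta|^{-1/2}d\beta)$.

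Second, take coordinates $(u,z)$ near $a$ with $u=p(x)$ and $dx=j(u,z)\,du\,dz$. Write $p_0(u,z)=p_0(0,z)+\ip u{r(u,z)}$ with $r$ smooth, and put $b=\beta+r(u,z)$. Then
\[
S=p_0(0,z)+\ip ub,\qquad d\beta\,dx=j(u,z)\,dz\,du\,db,
\]
and $u=b=0$ at the critical point. In the variables $y^\pm=(u\pm b)/\sqrt2$ we have
\[
\ip ub=\tfrac12(|y^+|^2-|y^-|^2),\qquad du\,db=dy^+dy^-,\qquad
\Delta_{y^+}-\Delta_{y^-}=2\sum_l\partial_{u_l}\partial_{b_l}.
\]
The last operator annihilates $j$, which does not depend on $b$. Lemma \ref{elim} gives $\A(S,d\beta\,dx)=\A(p_0|_M,\sigma)$.
\end{proof}

\subsection{From the formal series to the integral}

\begin{lem}\label{rigid}
For $i=1,2$, let $\varphi_i$ be a well on a manifold $N_i$ of dimension $k_i$, and let $\mu_i$ be a measure on $N_i$ with positive real-analytic density. Assume that $\min\varphi_1=\min\varphi_2$ and $\A(\varphi_1,\mu_1)=\A(\varphi_2,\mu_2)$. Then for every $t>0$ the quantity
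\[
\Big(\frac t{2\pi}\Big)^{k_i/2}\int_{N_i}e^{-t\varphi_i}\,d\mu_i\ \in(0,\infty]
\]
is the same for $i=1$ and $i=2$.
\end{lem}

\begin{proof}
Replacing $(N,\varphi,\mu)$ by $(N\times\R,\ \varphi+y^2/2,\ \mu\otimes dy)$ preserves the hypotheses, by Lemma \ref{elim}, and leaves the normalized integral unchanged. We may therefore assume $k_1=k_2=k\ge1$. We may also assume that both minima are zero.

Drop the index $i$, and let $v(\tau)=\mu(\varphi\le\tau)$, which is finite. The minimum of $\varphi$ is attained only at the bottom $o$, since any minimizer is a critical point.

We claim that $v$ is real-analytic on $(0,\infty)$. Using the induced Riemannian metric, consider the analytic vector field $\nabla\varphi/|\nabla\varphi|^2$ on $N\setminus\{o\}$. Along its flow, $\varphi$ increases at unit speed. The preimage under $\varphi$ of a compact subinterval of $(0,\infty)$ is compact, so each flow line crosses every positive level exactly once. The flow thus gives an analytic diffeomorphism from $(0,\infty)\times\Sigma$ onto $N\setminus\{o\}$, where $\Sigma=\{\varphi=1\}$ is compact and $\varphi$ becomes the first coordinate. In these coordinates $\mu=q(\tau,z)\,d\tau\,\mathrm{vol}_\Sigma(dz)$, with $q$ analytic. Near any $\tau_0>0$, compactness of $\Sigma$ provides a complex disc on which all the functions $q(\cdot,z)$ are holomorphic and uniformly bounded. Hence $v'(\tau)=\int_\Sigma q(\tau,z)\,\mathrm{vol}_\Sigma(dz)$ is analytic, which proves the claim.

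Next we compute $v$ near zero. The analytic Morse lemma gives a chart in which $\varphi=|y|^2/2$ and $\mu=g(y)\,dy$, with $g$ analytic. By compactness, $\{\varphi\le\tau\}$ is contained in this chart for small $\tau$. We integrate the Taylor series of $g$ term by term over the ball $|y|^2\le2\tau$. The terms of odd degree contribute zero. The homogeneous part $g_{2j}$ of degree $2j$ contributes $C_j\tau^{j+k/2}$, where
\[
C_j\,\Gamma(j+k/2+1)=\int_{\R^k}e^{-|y|^2/2}g_{2j}(y)\,dy=(2\pi)^{k/2}\,\frac{(\Delta^jg)(0)}{2^jj!}.
\]
Thus $k$ and $\A(\varphi,\mu)$ determine $v(\tau)$ for small $\tau$.

It follows that $v_1=v_2$ near zero, and hence on $(0,\infty)$ by analyticity. We conclude because $\int e^{-t\varphi_i}d\mu_i=\int_0^\infty e^{-t\tau}\,dv_i(\tau)$.
\end{proof}

The measures $|\det H_\beta|^{-1/2}d\beta$ on $\D$ and $\sigma$ on $M$ have positive analytic densities. Lemmas \ref{local} and \ref{rigid} therefore prove Theorem \ref{dual}.\qed

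\section{Proof of Theorem \ref{main}}\label{s:pfmain}

\subsection{The conditions are sufficient}

Assume that $W$ is cross-positive, and first that $\eta\in\Omega$. Identify $J$ with $\R^n$ by an orthonormal basis, and take
\[
p_0(x)=\tfrac12\ip x{Wx}+\ip\eta x,\qquad p(x)=\theta-x^2 .
\]
Since $\ip\beta{x^2}=\ip x{L(\beta)x}$, we have
\[
S(\beta,x)=\ip\theta\beta+\ip\eta x-\tfrac12\ip x{(2L(\beta)-W)x}.
\]
The two meanings of $H_\beta$ therefore agree, and
\[
\psi(\beta)=G_\beta\eta,\qquad f(\beta)=\ip\theta\beta+\tfrac12\ip\eta{G_\beta\eta}.
\]
The set $\D$ contains all large multiples of $e$. To apply Corollary \ref{exact}, we must show that $K=\{\beta\in\D:f(\beta)\le c\}$ is compact.

Choose $\delta>0$ such that $\ip\theta v\ge\delta|v|$ and $\ip\eta v\ge\delta|v|$ on $\Ob$. For $\beta\in K$, the element $\beta'=\beta+\frac12\|W\|e$ satisfies $2L(\beta')\ge H_\beta>0$, so it lies in $\Omega$. Hence
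\[
\delta|\beta'|\le\ip\theta{\beta'}\le c+\tfrac12\|W\|\tr\theta ,
\]
and $K$ is bounded. Let $\ell(\beta)$ be the lowest eigenvalue of $H_\beta$. By Lemma \ref{M}(i) it has a unit eigenvector $v\in\Ob$, so
\[
\frac{\delta^2}{\ell(\beta)}\le\frac{\ip\eta v^2}{\ell(\beta)}\le\ip\eta{G_\beta\eta}\le2c-2\ip\theta\beta .
\]
Thus $\ell$ is bounded below on $K$ by a positive constant. The closure of $K$ lies in $\D$, where $f$ is continuous, and so $K$ is compact.

The point $a=\psi(\beta^*)$ of Corollary \ref{exact} satisfies $a^2=\theta$, and it lies in $\Omega$ by Lemma \ref{M}(ii). Hence $a=\sqrt\theta$. Since $p'(a)=-2L(a)$, the corollary with $t=1$ gives
\[
\int_\D e^{-f(\beta)}\frac{d\beta}{\sqrt{\det H_\beta}}=(2\pi)^{n/2}\frac{e^{-p_0(\sqrt\theta)}}{2^n\det L(\sqrt\theta)},
\]
which is \eqref{formula}.

For $\eta\in\Ob$, apply this to $\eta_\varepsilon=\eta+\varepsilon e$. By Lemma \ref{M}(ii), $\ip{\eta_\varepsilon}{G_\beta\eta_\varepsilon}$ decreases to $\ip\eta{G_\beta\eta}$ as $\varepsilon\downarrow0$. Monotone convergence gives \eqref{formula} for $\eta$.

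\subsection{The conditions are necessary}

Assume that \eqref{formula} holds for all $\theta\in\Omega$. By H\"older's inequality, the logarithm of its right-hand side is convex in $\theta$.

Let $u,v\in\Ob$ be orthogonal. Let $c$ be the sum of the idempotents with eigenvalue zero in a spectral decomposition of $v$, and put $u_\varepsilon=u+\varepsilon c$ with $\varepsilon>0$. Then $u_\varepsilon\circ v=0$, and $u_\varepsilon+\sqrt t\,v\in\Omega$ for $t>0$. So $u_\varepsilon+\sqrt t\,v$ is the square root of $u_\varepsilon^2+tv^2$, which is affine in $t$. Restricting to this half-line and discarding affine terms, we find that
\[
g(t)=-\alpha\sqrt t-\log\det L(u_\varepsilon+\sqrt t\,v),\qquad \alpha=\ip v{Wu_\varepsilon+\eta},
\]
is convex on $(0,\infty)$. The determinant is a polynomial in $\sqrt t$ that is positive for $t>0$, so its logarithm is $O(\log t)$ at infinity. Hence $g(rt)/\sqrt r\to-\alpha\sqrt t$ as $r\to\infty$. The limit is convex, which forces $\alpha\ge0$. Letting $\varepsilon\downarrow0$, we obtain
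\[
\ip v{Wu+\eta}\ge0\qquad\text{for all orthogonal }u,v\in\Ob .
\]
Taking $u=0$ gives $\eta\in\Ob$, by self-duality. Replacing $u$ by $ru$ and letting $r\to\infty$ shows that $W$ is cross-positive.\qed

\section{Proof of Theorem \ref{green} and of Corollaries \ref{decay} and \ref{mart}}\label{s:pfgreen}

\subsection{Proof of Theorem \ref{green}}

(i) The densities of $\nu^{W,\sqrt t\,a,\sqrt t\,\eta}$ and $\nu^{W,a,\eta+\lambda}$ with respect to $\nu^{W,a,\eta}$ are
\[
t^{n/2}e^{-(t-1)X/2}\qquad\text{and}\qquad e^{\ip\lambda a-\ip\lambda\psi-\frac12\ip\lambda{G_\beta\lambda}}.
\]
Both have expectation one. The first gives the Laplace transform of $X$, and the second gives \eqref{ward}.

(ii) By Lemma \ref{M}(ii), $\psi\in\Omega$. For $x\in\Omega$, the equation $H_\beta x=\eta$ reads $2L(x)\beta=Wx+\eta$. Its only solution is $\beta(x)$, which belongs to $\D$ by Lemma \ref{M}(iii). So the two smooth maps are inverse to each other. Differentiating $H_{\beta(x)}x=\eta$ shows that the derivative of $\beta(x)$ is $-\frac12L(x)^{-1}H_{\beta(x)}$. Since $X=\ip{\psi-a}{H_\beta(\psi-a)}$, the change of variables gives \eqref{Q}.

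For the mean, fix $\lambda\in\Ob$ and choose $C>0$ with $C\eta-\lambda\in\Ob$. Since $G_\beta$ preserves $\Ob$,
\[
0\le\ip\lambda\psi\le C\ip\eta{G_\beta\eta},\qquad 0\le\ip\lambda{G_\beta\lambda}\le C^2\ip\eta{G_\beta\eta}.
\]
The variable $\ip\eta{G_\beta\eta}$ is at most $X+2\ip a\eta$, so it is integrable by (i). We may therefore differentiate \eqref{ward}, applied to $s\lambda$, at $s=0^+$. This gives $\E\ip\lambda\psi=\ip\lambda a$, and $\Ob$ spans $J$.

(iii) When $\eta=0$, applying \eqref{ward} to $\sqrt t\,\lambda$ gives
\[
\E\,e^{-t\ip\lambda{G_\beta\lambda}/2}=e^{-\sqrt t\,\ip\lambda a}.
\]
A Gamma variable $\gamma$ with shape $1/2$ and scale $1$ satisfies $\E\,e^{-tc^2/(4\gamma)}=e^{-c\sqrt t}$ for $c>0$. This identifies the law, which does not depend on $W$. Now condition on $\beta_{V\setminus U}$. By Proposition \ref{cond}, $\beta_U$ has law $\nu^{\check W,a_U,0}$ and its Green function is $(G_\beta)_{UU}$. The conditional law of $\ip\lambda{G_\beta\lambda}$ is therefore always the same, which proves the independence.\qed

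\subsection{Proof of Corollary \ref{decay}}

Let $i\in U\subset V$, let $G^U$ be the inverse of $(H_\beta)_{UU}$, and let $\E'$ denote expectation given $\beta_{U\setminus\{i\}}$. By two applications of Proposition \ref{cond}, the conditional law of $\beta_i$ has the form $\nu^{\check W,a_i,\check\eta}$, with Green function $G^U_{ii}$.

By Lemma \ref{M}(i), $\|G^U_{ii}\|=\ip v{G^U_{ii}v}$ for some unit vector $v\in\Ob_i$. The eigenvalues of $v$ lie in $[0,1]$, so $e_i-v\in\Ob_i$. Lemma \ref{M}(ii) then gives $\|G^U_{ii}\|\le Y$, where $Y=\ip{e_i}{G^U_{ii}e_i}$.

The term $\ip\lambda\psi$ in \eqref{ward} is non-negative. Taking $\lambda=\sqrt t\,e_i$, we get
\[
\E'e^{-tY/2}\ge e^{-\sqrt t\,\tr a_i}=\E\,e^{-tY_0/2},\qquad Y_0=\frac{(\tr a_i)^2}{2\gamma},
\]
with $\gamma$ a Gamma variable as above. Now $y^s$ is a positive constant times $\int_0^\infty(1-e^{-ty/2})\,t^{-1-s}dt$. Hence
\[
\E'\|G^U_{ii}\|^s\le\E\,Y_0^s\le\kappa .
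\]
For $j\in U\setminus\{i\}$, block inversion gives $G^U_{ij}=G^U_{ii}\sum_{k\in U\setminus\{i\}}W_{ik}G^{U\setminus\{i\}}_{kj}$. The sum depends only on $\beta_{U\setminus\{i\}}$, so
\[
\E\|G^U_{ij}\|^s\le\kappa\sum_{k\in U\setminus\{i\}}\|W_{ik}\|^s\,\E\|G^{U\setminus\{i\}}_{kj}\|^s .
\]
Since $\mathrm{dist}(k,j)\ge\mathrm{dist}(i,j)-1$ for $k\sim i$, induction on $|U|$ gives $\E\|G^U_{ij}\|^s\le\kappa\rho^{\mathrm{dist}(i,j)}$. Take $U=V$.\qed

\subsection{Proof of Corollary \ref{mart}}

The finite-volume laws are consistent by Proposition \ref{cond}, so Kolmogorov's theorem gives the field. For the martingale property it suffices to treat $U'=U\cup\{i\}$ with $i\notin U$. Put $y=G^U(\eta^{U'})_U$. On $U$ we have
\[
\psi^{U'}=y+G^UW_{Ui}\,\psi^{U'}_i,\qquad \psi^U=y+G^UW_{Ui}\,a_i .
\]
It remains to show that $\E[\psi^{U'}_i\mid\beta_U]=a_i$. This follows from Proposition \ref{cond} and Theorem \ref{green}(ii), provided that $\check\eta=\eta^{U'}_i+W_{iU}y$ lies in the open cone $\Omega_i$.

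To check this, choose a path from $i$ to $V\setminus U'$ whose interior vertices lie in $U$. For $j\in U$,
\[
(H_\beta)_{jj}\,y_j=\eta^{U'}_j+\sum_{k\in U\setminus\{j\}}W_{jk}y_k ,
\]
and every term on the right lies in $\Ob_j$. By Lemma \ref{M}(ii) applied in $J_j$, we have $y_j\in\Omega_j$ as soon as one of these terms lies in $\Omega_j$. Following the path backwards, this holds at each interior vertex. Hence one of the terms of $\check\eta$ lies in $\Omega_i$; if there is no interior vertex, that term is $\eta_i^{U'}$. So $\check\eta\in\Omega_i$.

Finally, $\ip\lambda{\psi^U_i}$ is a non-negative martingale for each $\lambda\in\Ob_i$, which gives the convergence.\qed

\appendix
\section{Proof of Lemma \ref{M}}\label{app}

Write $y\in J$ as $y_+-y_-$. Since $y_+\circ y_-=0$ and $W$ is cross-positive,
\begin{equation}\label{sign}
\ip{y_+}{H_\beta y_-}=2\ip\beta{y_+\circ y_-}-\ip{y_+}{Wy_-}\le0 .
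\end{equation}

(i) Replacing $y$ by $y_++y_-$ preserves the norm and, by \eqref{sign}, does not increase $\ip y{H_\beta y}$. So the Rayleigh quotient has a minimizer in $\Ob$.

(ii) If $H_\beta y\in\Ob$, then $0\le\ip{y_-}{H_\beta y}\le-\ip{y_-}{H_\beta y_-}$ by \eqref{sign}. Since $H_\beta>0$, this forces $y_-=0$. Thus $G_\beta\Ob\subset\Ob$. An invertible linear map is open, so $G_\beta\Omega\subset\Omega$.

(iii) Let $v\in\Ob\setminus\{0\}$ be an eigenvector for the lowest eigenvalue $\ell$. Then $\ell\ip vx=\ip v{H_\beta x}>0$ and $\ip vx>0$, so $\ell>0$.\qed

\end{document}
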